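\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\DC}{\mathrm{DC}}

\title{Reducibility for a fast and strongly driven Schr\"odinger equation on $\T^d$,
with the optimal amplitude exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

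\begin{document}
\maketitle

\begin{abstract}
We study the linear Schr\"odinger equation on the torus $\T^d$, $d\ge1$, with a smooth
multiplicative potential which is quasi-periodic in time with a large frequency vector $\omega$.
The potential may be as large as $|\omega|^a$, for any $a<2$. We show that the equation is almost
reducible for every sufficiently large $\omega$ in a Diophantine class, and reducible for almost
every such $\omega$. In the latter case all Sobolev norms stay bounded. The exponent $2$ is
optimal: with two or more frequencies, we construct drivings of size $|\omega|^2$, up to
logarithms, whose Floquet operator has absolutely continuous spectrum. The proof combines a
resonant version of the Magnus normal form with a KAM scheme in which resonances are removed by
rotating frames.
\end{abstract}

\section{Introduction}
The subject of this paper is the quasi-periodically driven Schr\"odinger equation
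\begin{equation}\label{eq:S}
\im\partial_tu=-\Delta u+V(\omega t,x)u\ ,\qquad x\in\T^d=(\R/2\pi\Z)^d\ ,\quad t\in\R\ ,
\end{equation}
where $V:\T^\nu\times\T^d\to\R$ is smooth and $\nu,d\ge1$ are arbitrary. The driving is fast,
$|\omega|\gg1$, and it may also be strong, in the sense that its size may grow with $|\omega|$. We
ask how strong it can be if \eqref{eq:S} is to remain \emph{reducible}, that is, conjugate to an
autonomous equation by a quasi-periodic unitary change of variables.

The critical size turns out to be $|\omega|^2$. For drivings of size $|\omega|^a$ with $a<2$ we
prove reducibility for almost all large Diophantine $\omega$. For $a>2$ and $\nu\ge2$ we show that
this statement is false.

To our knowledge, reducibility under fast quasi-periodic driving was open even for $d=1$ and for
a fixed potential. Franzoi and Maspero \cite{FM} showed that fast oscillation can replace smallness
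for the Klein--Gordon equation on an interval. They made the problem perturbative by a
\emph{Magnus normal form}, modelled on \cite{ADHH}, and then ran a KAM scheme under
\emph{balanced} Melnikov conditions, in which the divisors carry a fractional power of $|\omega|$.
Their argument relies on the linear dispersion law. They expected a similar result for
superlinear ones, but did not treat that case. Franzoi \cite{Fr} extended the theorem to wave
equations on $\T$ with finitely smooth drivings. Sun \cite{Sun} applied the method to the
Schr\"odinger equation when the driving is a smoothing operator of order less than $-1$. The case
of a multiplicative potential is stated as an open problem in the introduction of \cite{Fr}.

The obstacle is a true resonance. A Magnus step turns $V$ into a first order operator, of size
$|j|/|\omega|$ on the mode $e^{\im j\cdot x}$, so nothing is gained for $|j|\gtrsim|\omega|$.
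For instance, if $d=1$ and $V=2\cos(x-\theta_1)$, then $u(t,x+\omega_1t)$ evolves under
$(D-\omega_1/2)^2+2\cos x$, up to a constant, where $D=-\im\partial_x$. The modes near
$\omega_1/2$ are thus strongly coupled, however large $\omega$ is. In this example the coupling
is autonomous in a moving frame. We keep the two-stage strategy of \cite{FM}, and show that
a suitable frame exists in general.

\medskip
For \emph{small} potentials on $\T^d$ the basic result is due to Eliasson and Kuksin
\cite{EK09}: an analytic potential $\epsilon V$ is reducible for $\omega$ outside a set whose
measure tends to zero with $\epsilon$. This does not cover fast drivings, since rescaling time
makes the Laplacian small together with the potential. For smooth potentials of arbitrary size,
Bourgain \cite{Bo99b} proved that Sobolev norms grow at most like $t^\epsilon$; see \cite{BLM} for
unbounded perturbations. In \cite{Bo99a} he obtained logarithmic bounds for quasi-periodic
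potentials in low dimension, and examples with unbounded orbits. Almost reducibility for all
parameters, together with reducibility for almost all, is familiar in finite dimension from the
work of Eliasson \cite{El92,El01} and Krikorian \cite{Kr}. Eliasson has also announced almost
reducibility for wave equations with small potentials.

\medskip
Amplitudes growing with the frequency are natural in physics. Size $|\omega|$ is the regime of the
Kapitza pendulum \cite{Ka}. Size $|\omega|^2$ is the scale at which the resonances of the
classical Hamiltonian $\xi^2+V(\omega t,x)$ overlap in the sense of Chirikov \cite{Ch}: their
distance in momentum is of order $|\omega|$, and their width is the square root of the amplitude.

\subsection{Main result}
Throughout, $|\cdot|$ is the sup norm of a vector, $j^2:=j\cdot j$, and $b:=\nu+d$. The potential
is allowed to depend on $\omega$, under one assumption:
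\begin{itemize}
\item[(\textbf V)] $V(\cdot\,;\omega)\in C^\infty(\T^b,\R)$ for every $\omega\in\R^\nu\setminus\{0\}$,
and $\omega\mapsto V(\cdot\,;\omega)$ is locally Lipschitz with values in $C^0(\T^b)$.
\end{itemize}
For $\gamma\in(0,1)$ and $\tau\ge\nu$ we consider the cone
\[
\DC(\gamma,\tau):=\{\omega\ne0:\ |\omega\cdot k|\ge\gamma|\omega|\,|k|^{-\tau}\quad
\forall k\in\Z^\nu\setminus\{0\}\}\ .
\]
Its complement has relative measure $O(\gamma)$ in every ball centred at the origin. The Floquet
operator of \eqref{eq:S}, acting in $L^2(\T^b)$, is
\[
K:=D_\omega-\Delta+V\ ,\qquad D_\omega:=-\im\,\omega\cdot\partial_\theta\ .
\]
Our transformations lie in an algebra $\cA$ of $\theta$-dependent operators, with norms
$\|\cdot\|_s$, defined in Section \ref{sec:fun}. Every $A\in\cA$ is a $C^\infty$ map from $\T^\nu$
to $\mathcal L(H^s(\T^d))$, for all $s\ge0$.

\begin{thm}\label{thm:main}
Fix $\nu,d\ge1$, $\gamma\in(0,1)$, $\tau\ge\nu$ and $a\in[0,2)$. There are $s_*\in\N$ and $M_*>1$,
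depending only on these numbers, with the following property. Assume {\rm(\textbf V)} and put
\[
\Omega:=\{\omega\in\DC(\gamma,\tau):\ |\omega|\ge M_*\ ,\ \
\|V(\cdot\,;\omega)\|_{C^{s_*}}\le|\omega|^a\}\ .
\]
\begin{itemize}
\item[(i)] For every $\omega\in\Omega$ there are unitary $U_n\in\cA$ and self-adjoint
$B_n,P_n\in\cA$, with $B_n$ independent of $\theta$, such that
\begin{equation}\label{eq:AR}
U_n^*KU_n=D_\omega-\Delta+B_n+P_n
\end{equation}
and $\|U_n\|_s^p\,\|P_n\|_s\to0$ as $n\to\infty$, for all $s,p\in\N$.
\item[(ii)] For almost every $\omega\in\Omega$ there are a unitary $U\in\cA$ and a self-adjoint
$B\in\cA$, independent of $\theta$, such that
\begin{equation}\label{eq:red}
U^*KU=D_\omega-\Delta+B\ .
\end{equation}
In other words, $u=U(\omega t)v$ transforms \eqref{eq:S} into $\im\partial_tv=(-\Delta+B)v$.
\end{itemize}
\end{thm}

\begin{rem}
Let $V=V_0+|\omega|^{a'}V_1$, with $a'<2$ and arbitrary smooth real $V_0,V_1$. By Fubini's theorem,
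for almost every direction $\bar\omega$ the equation with $\omega=M\bar\omega$ is reducible for
almost every sufficiently large $M$. The case $V_1=0$ answers the question in \cite{Fr}, in every
dimension. No condition on the time average of $V$ is needed.
\end{rem}

\begin{cor}\label{cor:main}
For $\omega$ as in Theorem \ref{thm:main}(ii), the operator $K$ has an orthonormal basis of smooth
eigenfunctions. For every $s\ge0$, each solution of \eqref{eq:S} with $u(0)\in H^s$ is almost
periodic in $H^s$, and
\[
\mathsf C_s^{-1}\|u(0)\|_{H^s}\le\|u(t)\|_{H^s}\le\mathsf C_s\|u(0)\|_{H^s}\qquad\forall t\in\R\ .
\]
\end{cor}

\begin{rem}
The constants $\mathsf C_s$ depend on $V$ and $\omega$. In contrast with \cite{FM}, we do not claim
that $U$ is close to the identity; compare the example above. If $V$ is even in each $x_i$, then
restricting to odd functions gives Corollary \ref{cor:main} for the Dirichlet problem on
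$[0,\pi]^d$.
\end{rem}

The second theorem shows that the exponent $2$ cannot be increased.

\begin{thm}\label{thm:sharp}
Let $\nu\ge2$ and $d\ge1$. There is a potential satisfying {\rm(\textbf V)} such that, for every
sufficiently large $\omega$ in the cone $\{\omega_1=|\omega|\}$,
\[
\|V(\cdot\,;\omega)\|_{C^s}\le C_s|\omega|^2(\log|\omega|)^{C_s}\qquad\forall s\in\N\ ,
\]
the absolutely continuous spectrum of $K$ is not empty, and neither conclusion of Theorem
\ref{thm:main} holds at $\omega$.
\end{thm}

\begin{rem}
This cone has nonempty interior, so Theorem \ref{thm:main} is false for every $a>2$ when
$\nu\ge2$ and $\gamma$ is small. The endpoint $a=2$ is not decided here.
\end{rem}

\subsection{Scheme of the proof}
Write $M:=|\omega|$.

\paragraph*{The resonant Magnus normal form.} In Section \ref{sec:magnus} we average out, to high
order, only those transitions $j\to j'$ whose divisor $\omega\cdot k+j'^2-j^2$ is larger than
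about $M^\beta$. As in \cite{FM}, the fractional power balances two requirements. Averaging gains
a factor $M^{a-2\beta}$ at each step, so we need $\beta>a/2$. If $\beta<1$, the remaining
transitions have the form $k=r(j')-r(j)$ for a single function $r:\Z^d\to\Z^\nu$. They become
autonomous in the rotating frame $e^{\im r(D)\cdot\theta}$. Both requirements can be met exactly
when $a<2$. The symbolic calculus is of the type used in \cite{BLM}. The geometry is close to that
of Nekhoroshev's theorem \cite{Ne} and of Bourgain's cluster lemma \cite{Bo98}.

\paragraph*{Melnikov conditions.} In Section \ref{sec:mel} we remove a null set of frequencies.
The conditions are imposed on finite sections of the original operator, so no dependence on
$\omega$ has to be followed along the iteration. This is similar to the elimination of double
resonances in \cite{BG}. The reduction to finitely many sections is a form of the
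T\"oplitz--Lipschitz idea of \cite{EK10}.

\paragraph*{The KAM reducibility.} In Section \ref{sec:kam} we rotate resonances away at every
step, following \cite{El92,El01}. All nonresonant terms are removed at once by a fixed point
argument, as in \cite{HY}. This gives almost reducibility. We then use the Melnikov conditions to
find one frame adapted to all resonances, including those between arbitrarily distant modes.
After passing to this frame no further rotation is needed, and the scheme converges.

\paragraph*{Optimality.} In Section \ref{sec:sharp} we steer the state $1$ exactly to a multiple
of $e^{\im x}$, in time $\pi/M$, with a potential of size about $M^2$. Translating this control by
$\theta_2$ produces a phase which winds. Winding as a source of continuous Floquet spectrum is
known for two-level systems \cite{BJL}. Control through the density and the phase appears in
\cite{CXZ,Ner}, and \cite{Ner} also treats changes of winding number. Here we need an exact
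control with an explicit cost, and we construct it directly.

\section{Functional settings}\label{sec:fun}
Constants $C,C_s$ depend only on $\nu,d,\gamma,\tau,a$ and on fixed indices. Constants
$\mathsf C,\mathsf C_s$ may also depend on $V$ and $\omega$. Tori carry the normalized measure,
$D:=-\im\nabla_x$ and $e_j:=e^{\im j\cdot x}$.

\subsection{Smooth operators and their matrices}
\begin{defn}
The algebra $\cA$ consists of the maps $A:\T^\nu\to\mathcal L(L^2(\T^d))$ for which
\[
\T^b\ni(\theta,y)\mapsto e^{\im y\cdot D}A(\theta)e^{-\im y\cdot D}
\]
is $C^\infty$ in operator norm. We write $\partial^\alpha A$ for the derivatives in $(\theta,y)$
at $y=0$, and $\|A\|_s$ for the supremum of the operator norms of the derivatives of order at
most $s\in\N$.
\end{defn}
For a multiplication operator, $\|V\|_s=\|V\|_{C^s}$. Derivatives in $y$ are commutators with
$\im D$, so $\|A(\theta)\|_{\mathcal L(H^s)}\le C_s\|A\|_s$. In particular $\cA$ acts on
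$C^\infty(\T^b)$, and identities between unbounded operators are understood on this space.

The \emph{entries} of $A$ are defined by
$A(\theta)e_j=\sum_{k,j'}A_{j'j}(k)e^{\im k\cdot\theta}e_{j'}$. For $m=(k,h)\in\Z^\nu\times\Z^d$,
let $A_m$ be the part of $A$ formed by the entries $A_{j+h,j}(k)$, $j\in\Z^d$. It is the $m$-th
Fourier mode of $A$ in $(\theta,y)$, and $\|A_m\|_0=\sup_j|A_{j+h,j}(k)|$. Put
$S_NA:=\sum_{|m|\le N}A_m$. The usual estimates for Fourier series give, for $N\ge1$,
\begin{equation}\label{eq:smooth}
\|S_NA\|_s\le CN^{b+s}\|A\|_0\ ,\qquad
\|A-S_NA\|_{s'}\le C_sN^{b+s'-s}\|A\|_s\quad(s>b+s')\ .
\end{equation}
We also have $\|A\|_s^2\le C_s\|A\|_0\|A\|_{2s}$, and Bernstein's inequality
$\|A\|_s\le N^s\|A\|_0$ when $A=S_NA$. Both follow from the scalar case by taking scalar products.

We say that $A$ has \emph{scale} $L\ge1$ if $\|A\|_s\le C_sL^s$ for all $s\ge0$. By the Leibniz rule
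this property is stable under products. If $X^*=-X$ and $\|X\|_s\le C_sL^s$ for all $s\ge1$, then
$e^{tX}$ has scale $L$ for $|t|\le1$, by Duhamel's formula and unitarity.

The weighted norm
\[
|A|_N:=\sum_me^{|m|/N}\|A_m\|_0
\]
is a Banach algebra norm. It satisfies $\|A\|_s\le C_sN^s|A|_N$ and
$\|A-S_{N^2}A\|_0\le e^{-N}|A|_N$.

Finally, let $\Lambda e_j=\lambda_je_j$, with real $\lambda_j$ of polynomial growth. Taking the
commutator with $D_\omega+\Lambda$ multiplies the entry $X_{j'j}(k)$ by
$\omega\cdot k+\lambda_{j'}-\lambda_j$. If $X$ and $Y:=[D_\omega+\Lambda,X]$ belong to $\cA$, then
\begin{equation}\label{eq:Lie}
e^{-X}(D_\omega+\Lambda)e^X=D_\omega+\Lambda+\int_0^1e^{-tX}Ye^{tX}\,dt\ .
\end{equation}

\subsection{Chains, blocks and rotating frames}
An \emph{arrow} is a triple $(j,j',k)\in\Z^d\times\Z^d\times\Z^\nu$. It labels the entry
$A_{j'j}(k)$, and its reverse is $(j',j,-k)$. A \emph{chain} is a sequence of arrows
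$(j_{i-1},j_i,k_i)$, $1\le i\le n$. Its \emph{total} is $k_1+\dots+k_n$, and it is \emph{closed} if
$j_n=j_0$.

\begin{lem}[Chains]\label{lem:chain}
There is an integer $c_0=c_0(\nu,d)\ge1$ with the following property. Let $\omega\in\R^\nu$, $T\ge2$,
$\varrho\ge1$, and consider a chain of any length such that, for all $i$,
\[
|k_i|\le T\ ,\qquad|j_i-j_{i-1}|\le T\ ,\qquad|\omega\cdot k_i+j_i^2-j_{i-1}^2|\le\varrho\ .
\]
\begin{itemize}
\item[(i)] One has $|j_n-j_0|\le\varrho T^{c_0}$.
\item[(ii)] If the chain is closed and its total is not zero, there is $k\in\Z^\nu$ with
$0<|k|\le T^{c_0}$ and $|\omega\cdot k|\le\varrho T^{c_0}$.
\end{itemize}
\end{lem}
The proof is in Appendix \ref{app}. For $N\ge2$, let $\cP(N)$ be the partition of $\Z^d$ into the
classes of the equivalence relation generated by
\[
|j-j'|\le N^4\quad\text{and}\quad|j^2-j'^2|\le N^4\ .
\]
We call these classes \emph{blocks}. The partition becomes coarser as $N$ grows. Lemma
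\ref{lem:chain}(i), with $k_i=0$, gives Bourgain's cluster lemma: with $c:=d(4c_0+5)$,
\begin{equation}\label{eq:blocks}
\text{every block of $\cP(N)$ has diameter and cardinality at most $N^c$.}
\end{equation}

\begin{defn}
Let $\mathcal R$ be a set of arrows closed under reversal. A \emph{frame} for $\mathcal R$ is a map
$r:\Z^d\to\Z^\nu$ such that $r(j')-r(j)=k$ for all $(j,j',k)\in\mathcal R$.
\end{defn}

\begin{rem}\label{rem:tree}
A frame exists if every closed chain in $\mathcal R$ with distinct $j_1,\dots,j_n$ has total zero.
Indeed, choose a rooted spanning tree in each connected component of $\mathcal R$, and let $r(j)$ be
the total of the path in the tree from the root to $j$.
\end{rem}

Let $Z=S_NZ\in\cA$ for some $N$, and suppose that its entries vanish outside $\mathcal R$. Let $r$ be
a frame for $\mathcal R$ with $|r|\le L$, where $L\geq1$. Then $R(\theta):=e^{\im r(D)\cdot\theta}$
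is unitary and has scale $L$. Computing entries, one finds
\begin{equation}\label{eq:rot}
R^*(D_\omega+\Lambda+Z)R=D_\omega+\Lambda+\omega\cdot r(D)+Z|_{\theta=0}\ .
\end{equation}

\section{The resonant Magnus normal form}\label{sec:magnus}
\begin{thm}[Resonant Magnus normal form]\label{thm:magnus}
Fix $p,s_1\in\N$. There are $s_*$, $M_0$ and $C$, depending only on $p,s_1,\nu,d,\gamma,\tau,a$,
with the following property. Let $\omega\in\DC(\gamma,\tau)$ with $M=|\omega|\ge M_0$, and let
$V\in C^\infty(\T^b,\R)$ with $\|V\|_{s_*}\le M^a$. Then there are a unitary $U\in\cA$ and
self-adjoint $B,P\in\cA$ such that
\[
U^*KU=D_\omega-\Delta+B+P\ ,
\]
where $B$ is independent of $\theta$ and block diagonal for $\cP(M)$, and
\[
\|B\|_0\le CM^{c+2}\ ,\qquad\|P\|_0\le CM^{-p}\ ,\qquad\|P\|_{s_1}\le CM^{(c+1)s_1}\ .
\]
\end{thm}

\begin{proof}
Let $\beta:=(2+a)/4$, so that $a/2<\beta<1$. Fix $\delta>0$ with
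\begin{equation}\label{eq:delta}
\delta\,\bigl(2c_0(\tau+1)+1\bigr)<1-\beta\ ,
\end{equation}
and put
\[
\mu:=M^\beta\ ,\qquad T:=M^\delta\ ,\qquad\epsilon:=M^a/\mu^2=M^{-(2-a)/2}\ .
\]
Note that $T^2\le M$. Fix $q\in\N$, independent of $M$, with $M^a\epsilon^q\le M^{-p}$.

\smallskip\noindent\textbf{Step I) Symbols.}
A family $f=(f_m)$ of smooth functions on $\R^d$ defines the operator with entries
$A_{j+h,j}(k)=f_m(j+h/2)$, where $m=(k,h)$. We write $A\in\cS(\alpha)$ if $f_m=0$ for $|m|>CT$ and
\[
\sum_m\sup_\xi|\nabla_\xi^\ell f_m(\xi)|\le C_\ell\,\alpha\,\mu^{-\ell}\qquad\forall\ell\ge0\ .
\]
In this case $\alpha^{-1}A$ has scale $T$. In the commutator of the operators with symbols $f$ and
$g$, the pair $(m,m')$ contributes to the mode $m+m'$ the symbol
\[
f_m(\xi+\tfrac{h'}2)\,g_{m'}(\xi-\tfrac h2)-f_m(\xi-\tfrac{h'}2)\,g_{m'}(\xi+\tfrac h2)\ .
\]
The mean value theorem therefore gives
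\begin{equation}\label{eq:comm}
[\cS(\alpha),\cS(\alpha')]\subset\cS(\alpha\alpha'T/\mu)\ .
\end{equation}
Let $K_0:=D_\omega-\Delta$. The operator $[K_0,A]$ has symbol $\mathsf d_mf_m$, where
\begin{equation}\label{eq:dm}
\mathsf d_m(\xi):=\omega\cdot k+2\xi\cdot h\ .
\end{equation}
We call $A$ \emph{resonant} if $f_m(\xi)=0$ whenever $|\mathsf d_m(\xi)|>2\mu T$.

\smallskip\noindent\textbf{Step II) Averaging.}
We claim that for $0\le l\le q$ there is a unitary $G_l$ of scale $M^3$ such that
\[
G_l^*(K_0+S_TV)G_l=K_0+Z_l+F_l+M^{-p}\mathcal E_l\ ,
\]
where all terms are self-adjoint, $Z_l\in\cS(M^a)$ is resonant, $F_l\in\cS(M^a\epsilon^l)$, and
$\mathcal E_l$ has scale $M^3$. For $l=0$ take $G_0=1$, $Z_0=\mathcal E_0=0$ and $F_0=S_TV$, which
belongs to $\cS(M^a)$ if $s_*>b$.

Assume the claim for some $l<q$, and let $f$ be the symbol of $F_l$. Take a real even
$\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $X$ have symbol
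\[
-\frac{1-\zeta(\mathsf d_m/\mu T)}{\mathsf d_m}\,f_m\ .
\]
Since $\mathsf d_{-m}=-\mathsf d_m$, the operator $X$ is skew-adjoint. The function
$(1-\zeta(t))/t$ and all its derivatives are bounded, and $|\nabla\mathsf d_m|\le CT$. Hence
\[
X\in\cS\bigl(M^a\epsilon^l/\mu T\bigr)\ ,\qquad Y:=[K_0,X]\in\cS(M^a\epsilon^l)\ .
\]
In particular $e^{tX}$ has scale $M^3$ for $|t|\le1$. The operator $Z_{l+1}:=Z_l+F_l+Y$ is resonant
and belongs to $\cS(M^a)$. By \eqref{eq:comm}, the map $\mathrm{ad}:A\mapsto[A,X]$ sends
$\cS(\alpha)$ to $\cS(\alpha\epsilon^{l+1})$. By \eqref{eq:Lie},
\[
e^{-X}(K_0+Z_l+F_l)e^X=K_0+e^{-X}(Z_l+F_l)e^X+\int_0^1e^{-tX}Ye^{tX}\,dt\ .
\]
We expand the conjugations by Taylor's formula. The terms of order zero add up to $Z_{l+1}$, and
those of order $1,\dots,q-1$ add up to
\[
F_{l+1}:=\sum_{i=1}^{q-1}\Bigl(\frac{\mathrm{ad}^i(Z_l+F_l)}{i!}+\frac{\mathrm{ad}^iY}{(i+1)!}\Bigr)
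\in\cS(M^a\epsilon^{l+1})\ .
\]
The remainders are integrals of $e^{-tX}Ae^{tX}$ with $A\in\cS(M^a\epsilon^q)$, so they equal
$M^{-p}$ times an operator of scale $M^3$. The operator $e^{-X}\mathcal E_le^X$ also has scale
$M^3$. This proves the claim, with $G_{l+1}:=G_le^X$.

Put $G:=G_q$ and $Z:=Z_q$. By \eqref{eq:smooth},
$\|V-S_TV\|_{s_1}\le CT^{b+s_1-s_*}M^a\le CM^{-p}$ if $s_*$ is large enough. We conclude that
\begin{equation}\label{eq:GKG}
G^*KG=K_0+Z+\mathcal E\ ,\qquad\mathcal E\in\cA\ ,\qquad
\|\mathcal E\|_s\le CM^{-p+3s}\quad(0\le s\le s_1)\ .
\end{equation}

\smallskip\noindent\textbf{Step III) The rotating frame.}
Note that $\mathsf d_m(j+h/2)=\omega\cdot k+(j+h)^2-j^2$. So, for $M$ large, the entries of $Z$
vanish outside the set $\mathcal R$ of arrows with
\[
|k|\le T^2\ ,\qquad|j'-j|\le T^2\ ,\qquad|\omega\cdot k+j'^2-j^2|\le2\mu T\ .
\]
Suppose that a closed chain in $\mathcal R$ has nonzero total. Lemma \ref{lem:chain}(ii) and the
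Diophantine condition then give
\[
\gamma MT^{-2c_0\tau}\le2\mu T^{2c_0+1}\ ,
\]
which contradicts \eqref{eq:delta} for $M$ large. Thus Remark \ref{rem:tree} provides a frame $r$
for $\mathcal R$.

On $\mathcal R$ we have $|j'^2-j^2|\le\nu MT^2+2\mu T\le M^4$, so every component of $\mathcal R$
lies in a block of $\cP(M)$. By \eqref{eq:blocks}, $|r|\le M^cT^2\le M^{c+1}$. With
$R:=e^{\im r(D)\cdot\theta}$, set
\[
U:=GR\ ,\qquad B:=\omega\cdot r(D)+Z|_{\theta=0}\ ,\qquad P:=R^*\mathcal ER\ .
\]
The theorem follows from \eqref{eq:rot} and \eqref{eq:GKG}.
\end{proof}

\section{Melnikov conditions for finite sections}\label{sec:mel}
We now describe the null set excluded in Theorem \ref{thm:main}(ii).

\begin{defn}
A \emph{section} is given by integers $L,J\ge1$, linearly independent vectors
$h_1,\dots,h_l\in\Z^d$ with $0\le l\le d$, and integers $z_1,\dots,z_l$. Its \emph{width} is $L$, and
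its \emph{height} is the maximum of $L$, $J$ and all $|h_i|,|z_i|$. Let $\Gamma$ be the real span of
the $h_i$, and let $f$ be the linear form on $\Gamma$ with $f(h_i)=z_i$. The matrix of the section
is the Hermitian matrix
\[
\bigl(\omega\cdot k+2f(h)+h^2\bigr)\delta_{mm'}+\widehat V(m-m';\omega)\ ,
\]
indexed by the points $m=(k,h)\in\Z^b$ with $|k|\le L$, $|h|\le J$ and $h\in\Gamma$. Its
eigenvalues, in increasing order and regarded as functions of $\omega$, are called \emph{branches}.
\end{defn}

For $W\ge2$, the number of branches of height at most $W$ is bounded by
\[
(d+1)W^2(2W+1)^{d(d+1)+b}\le W^{c_1}\ ,
\]
for some integer $c_1=c_1(\nu,d)$. Put $c_2:=2c_1+\nu+3+\lceil\tau\rceil$.

\begin{prop}[Melnikov conditions]\label{prop:mel}
Assume {\rm(\textbf V)}. For almost every $\omega\in\R^\nu$ there is $L_0$ such that
\begin{equation}\label{eq:mel}
|\omega\cdot k+z+E'(\omega)-E(\omega)|\ge W^{-c_2}
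\end{equation}
for all integers $W\ge L\ge L_0$, all branches $E,E'$ of width $L$ and height at most $W$, and all
$k\in\Z^\nu$, $z\in\Z$ with $4L\le|k|\le W$ and $|z|\le W$.
\end{prop}

\begin{proof}
We work in a closed cube of side at most $1$ which does not contain the origin. Let $\ell_0$ be the
Lipschitz constant of $V$ on this cube, and consider only widths $L\ge\ell_0+1$. By the min-max
principle, a branch of width $L$ is Lipschitz in each coordinate of $\omega$, with constant
$L+\ell_0$.

Choose $i$ with $|k_i|=|k|$. As a function of $\omega_i$, the expression inside the absolute value
in \eqref{eq:mel} is monotone, with difference quotients of modulus at least
$4L-2(L+\ell_0)\ge2$. So each inequality fails on a set of measure at most $W^{-c_2}$. For given
$W$ there are at most $W^{2c_1}(2W+1)^{\nu+1}$ inequalities, and the union of the exceptional sets
has measure at most $CW^{-2}$. By the Borel--Cantelli lemma, almost every $\omega$ lies in this
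union for only finitely many $W$. Take $L_0$ larger than these values and than $\ell_0+1$.
\end{proof}

\section{The KAM reducibility transformation}\label{sec:kam}
\subsection{Preparation for the KAM iteration}
We fix the following integers, which depend only on $\nu,d,\tau$:
\begin{equation}\label{eq:const}
\begin{aligned}
\tau_*&:=4(c_2+1)^{3d+2}+c+\lceil\tau\rceil(c+2)\ ,&\qquad\sigma&:=\tau_*+2b+1\ ,\\
\chi&:=2(c+5)\ ,&s_1&:=2(\chi\sigma+b+1)\ .
\end{aligned}
\end{equation}
Let $s_*$ be given by Theorem \ref{thm:magnus} for this $s_1$ and for $p=\chi\sigma+1$. Fix
$\omega\in\Omega$ and put
\[
N_n:=\lceil M\rceil^{\chi^n}\ ,\qquad\kappa_n:=N_n^{-\tau_*}\qquad(n\ge0)\ .
\]
We take $M_*\ge\max(M_0,1/\gamma)$, so that
\begin{equation}\label{eq:dio}
|\omega\cdot k|\ge|k|^{-\tau}\qquad\forall k\ne0\ .
\end{equation}
We shall enlarge $M_*$ finitely many times. For $n\ge1$ the inductive hypothesis is the following.
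\begin{itemize}
\item[$(\mathbf H_n)$] Identity \eqref{eq:AR} holds with a unitary $U_n\in\cA$ and self-adjoint
$B_n,P_n\in\cA$. The operator $B_n$ is independent of $\theta$ and block diagonal for
$\cP(N_{n-1})$, and
\[
\|B_n\|_0\le N_n\ ,\qquad\|P_n\|_0\le N_n^{-\sigma}\ ,\qquad\|P_n\|_{s_1}\le N_n^{s_1/2}\ .
\]
\end{itemize}
Theorem \ref{thm:magnus} gives $(\mathbf H_1)$ if $M_*$ is large.

\subsection{General step of the reduction}\label{sub:step}
Assume $(\mathbf H_n)$. We drop the index $n$ and write $+$ for $n+1$.

Diagonalizing $-\Delta+B$ on each block, we find a block diagonal unitary $Q$ such that
\[
Q^*(-\Delta+B)Q=\Lambda\ ,\qquad\Lambda e_j=\lambda_je_j\ ,\qquad|\lambda_j-j^2|\le N\ .
\]
The last bound is Weyl's inequality, for a suitable ordering within each block. The blocks have
diameter at most $N^{c/\chi}\le N^{1/2}$, so $Q$ has scale $N^{1/2}$ by Bernstein's inequality. The
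operator $\widetilde P:=Q^*(S_NP)Q$ has only modes with $|m|\le3N$. Hence, by \eqref{eq:smooth},
\begin{equation}\label{eq:eps}
\varepsilon:=|\widetilde P|_N\le CN^{2b}\|P\|_0\le C\kappa/N\ .
\end{equation}
Let $\Pi$ be the map which keeps the entries with $|\omega\cdot k+\lambda_{j'}-\lambda_j|<\kappa$ and
sets the others to zero.

\begin{lem}\label{lem:fix}
There are $X=-X^*$ and $Z=Z^*=\Pi Z$, with $|X|_N\le2\varepsilon/\kappa$ and $|Z|_N\le2\varepsilon$,
such that
\[
e^{-X}(D_\omega+\Lambda+\widetilde P)e^X=D_\omega+\Lambda+Z\ .
\]
\end{lem}
\begin{proof}
Consider the complete metric space of all $Y=Y^*$ with $\Pi Y=0$ and $|Y|_N\le2\varepsilon$. Let
$X=X(Y)$ be obtained by dividing each nonzero entry of $Y$ by $\omega\cdot k+\lambda_{j'}-\lambda_j$.
Then $X=-X^*$, $[D_\omega+\Lambda,X]=Y$ and $|X|_N\le|Y|_N/\kappa$. Set
\[
\mathcal F(Y):=e^{-X}\widetilde Pe^X+\int_0^1\bigl(e^{-tX}Ye^{tX}-Y\bigr)\,dt\ .
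\]
Since $|\cdot|_N$ is an algebra norm, $|\mathcal F(Y)-\widetilde P|_N\le C\varepsilon^2/\kappa$, and
$\mathcal F$ has Lipschitz constant at most $C\varepsilon/\kappa$. Neither $\Pi$ nor $1-\Pi$
increases $|\cdot|_N$, and both preserve self-adjointness. By \eqref{eq:eps}, the map
$Y\mapsto-(1-\Pi)\mathcal F(Y)$ is a contraction of our space. At its fixed point, \eqref{eq:Lie}
gives the identity with $Z=Y+\mathcal F(Y)=\Pi\mathcal F(Y)$.
\end{proof}

\begin{defn}
A \emph{resonance} of step $n$ is an arrow $(j,j',k)$ with
\[
|k|\le N^2\ ,\qquad|\omega\cdot k+\lambda_{j'}-\lambda_j|<\kappa\ .
\]
It is \emph{short} if $|j'-j|\le N^2$. A \emph{local frame} is a frame for the short resonances with
$|r|\le N^{c+2}$. A \emph{global frame} is a frame for all resonances with $|r|\le N$.
\end{defn}

\begin{lem}\label{lem:local}
The two ends of a short resonance lie in the same block of $\cP(N)$, and a local frame exists.
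\end{lem}
\begin{proof}
For a resonance, $|j'^2-j^2|\le\nu MN^2+2N+1\le N^4$, which gives the first claim. By
\eqref{eq:blocks}, a closed chain of short resonances with distinct vertices has length at most
$N^c$. Its total $k$ satisfies $|k|\le N^{c+2}$. Summing the divisors along the chain, we get
$|\omega\cdot k|\le N^c\kappa<N^{-\tau(c+2)}$. So $k=0$ by \eqref{eq:dio}, and Remark
\ref{rem:tree} applies.
\end{proof}

We choose $r$ by the following rule:
\begin{equation}\label{eq:rule}
\begin{minipage}{0.82\textwidth}
if $0$ is a global frame, take $r=0$; otherwise take a global frame, if there is one; otherwise
take any local frame.
\end{minipage}
\end{equation}
In all cases $r$ is a local frame. Put
\[
R:=e^{\im r(D)\cdot\theta}\ ,\qquad Z':=S_{N^2}Z\ ,\qquad\Phi:=Qe^XRQ^*\ ,\qquad U_+:=U\Phi\ .
\]
The entries of $Z'$ vanish outside the short resonances. By Lemma \ref{lem:fix} and \eqref{eq:rot},
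identity \eqref{eq:AR} holds at step $n+1$ with
\begin{align}
B_+&:=B+Q\bigl(\omega\cdot r(D)+Z'|_{\theta=0}\bigr)Q^*\ ,\label{eq:B+}\\
P_+&:=QR^*(Z-Z')RQ^*+\Phi^*(P-S_NP)\Phi\ .\label{eq:P+}
\end{align}

\subsection{Iterative Lemma and almost reducibility}
We write $O(N^{-\infty})$ for a quantity bounded by $\mathsf C_pN^{-p}$ for every $p$.

\begin{prop}[Iterative Lemma]\label{prop:iter}
If $M_*$ is large enough, then $(\mathbf H_n)$ holds for all $n\ge1$. Moreover, for every $s\in\N$,
\begin{equation}\label{eq:alls}
\|U_n\|_s\le\mathsf C_sN_n^{s/2}\ ,\qquad\|P_n\|_s=O(N_n^{-\infty})\ .
\end{equation}
\end{prop}
\begin{proof}
Assume $(\mathbf H_n)$. By Lemma \ref{lem:local}, $B_+$ is block diagonal for $\cP(N)$, and
\[
\|B_+\|_0\le N+\nu N^{c+3}+1\le N_+\ .
\]
The operators $Q$, $R$, $e^X$ and $Z-Z'$ have scale $N^{c+2}$, and $\|S_NP\|_s\le N^s$. Hence
\eqref{eq:P+} and \eqref{eq:smooth} give
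\begin{align}
\|P_+\|_0&\le e^{-N}+C_sN^{b-s}\|P\|_s&&(s>b)\ ,\label{eq:low}\\
\|P_+\|_s&\le C_sN^{(c+3)s}(1+\|P\|_s)\ ,\quad\|U_+\|_s\le C_sN^{(c+2)s}\|U\|_s&&(s\ge1)\ .
\label{eq:high}
\end{align}
Take $s=s_1$. By \eqref{eq:const},
\[
\|P_+\|_0\le e^{-N}+CN^{-\chi\sigma-1}\le N_+^{-\sigma}\ ,\qquad
\|P_+\|_{s_1}\le CN^{(c+4)s_1}\le N_+^{s_1/2}\ .
\]
This proves $(\mathbf H_{n+1})$.

Now fix any $s\ge1$ and let $y_n:=N_n^{-s/2}(1+\|P_n\|_s+\|U_n\|_s)$. By \eqref{eq:high},
$y_{n+1}\le C_sN_n^{-s}y_n$, so the sequence $(y_n)$ is bounded. Inserting this in \eqref{eq:low},
with $s$ arbitrarily large, gives $\|P_n\|_0=O(N_n^{-\infty})$. The interpolation inequality
$\|P_n\|_s^2\le C_s\|P_n\|_0\|P_n\|_{2s}$ completes the proof of \eqref{eq:alls}.
\end{proof}

This proves Theorem \ref{thm:main}(i).

\subsection{The rotations stop}
From now on $\omega\in\Omega$ also satisfies the conclusion of Proposition \ref{prop:mel}. All
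statements are for $n$ larger than a threshold which depends only on $V$ and $\omega$. They are
uniform in $j,j'\in\Z^d$. We keep the notation of Section \ref{sub:step} and put
\[
W_i:=N^{4(c_2+1)^i}\quad(0\le i\le3d+2)\ ,\qquad\eta:=1/W_{2d+1}\ .
\]
Then $W_{i+1}=W_i^{c_2+1}$, and $\kappa\le1/W_{3d+2}\le\eta\le N^{-\tau}$.

The unit vectors $\psi_j:=UQe_j\in L^2(\T^b)$ are approximate eigenfunctions of $K$. Indeed, by
\eqref{eq:AR},
\begin{equation}\label{eq:quasi}
\|(K-\lambda_j)\psi_j\|_{L^2}\le\|P\|_0\le\kappa\ .
\end{equation}
We call an integer $L\in[L_0,N]$ \emph{admissible} at step $n$ if, for every $j$, the Fourier
coefficients of $e^{-\im j\cdot x}\psi_j$ outside the box $\{|k|\le L,\ |h|\le N\}$ have
$\ell^2$ norm at most $\kappa$. By \eqref{eq:alls} we have $\|UQ\|_s\le\mathsf C_sN^{s/2}$ for all
$s$, and so
\begin{equation}\label{eq:loc}
\|UQ-S_{N/4}(UQ)\|_0=O(N^{-\infty})\ .
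\end{equation}
Thus $\lfloor N/4\rfloor$ is admissible.

To compare $\lambda_j$ with a branch, we use the increasing sequence of subspaces
\[
\Gamma_i(j):=\mathrm{span}_\R\{h\in\Z^d:\ |h|\le N,\ |j\cdot h|\le W_i\}\ .
\]
We say that $i\le3d+1$ is \emph{stable} for $j$ if $\Gamma_i(j)=\Gamma_{i+1}(j)$. For each $j$, at
most $d$ indices are not stable.

\begin{lem}\label{lem:approx}
Let $L$ be admissible and let $i$ be stable for $j$. There is a branch $E$ of width $L$ and height
at most $W_i$ such that $|\lambda_j-j^2-E(\omega)|\le\mathsf C/W_{i+1}$.
\end{lem}
\begin{proof}
Let $\varphi:=e^{-\im j\cdot x}\psi_j$, and let $\mathsf D$ be the Fourier multiplier with symbol
\[
\omega\cdot k+2j\cdot h+h^2-(\lambda_j-j^2)\ .
\]
Then \eqref{eq:quasi} reads $\|(\mathsf D+V)\varphi\|\le\kappa$. In particular
$\|\mathsf D\varphi\|\le\mathsf C$.

Let $\pi$ be the projection on the modes with $|k|\le L$, $|h|\le N$ and $h\in\Gamma_i(j)$. On the
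other modes of the box we have $|j\cdot h|>W_{i+1}$, because $i$ is stable. There the symbol of
$\mathsf D$ has modulus at least $2W_{i+1}-CN^2\ge W_{i+1}$. It follows that
\[
\|(1-\pi)\varphi\|\le\kappa+\mathsf C/W_{i+1}\le\mathsf C/W_{i+1}\ .
\]
Since $\pi$ commutes with $\mathsf D$, we obtain
\[
\|\pi(\mathsf D+V)\pi\varphi\|\le\kappa+\|V\|_0\|(1-\pi)\varphi\|\le\mathsf C/W_{i+1}\ ,\qquad
\|\pi\varphi\|\ge1/2\ .
\]
Choose a basis $h_1,\dots,h_l$ of $\Gamma_i(j)$ among the vectors which define it. The data $L$,
$J=N$, $h_1,\dots,h_l$ and $j\cdot h_1,\dots,j\cdot h_l$ define a section of height at most $W_i$.
Its matrix is $\pi(\mathsf D+V)\pi+\lambda_j-j^2$, on the range of $\pi$. This matrix is Hermitian,
and the claim follows.
\end{proof}

\begin{lem}\label{lem:nonres}
Let $L$ be admissible. Then $|\omega\cdot k+\lambda_{j'}-\lambda_j|\ge\eta$ for all $j,j'\in\Z^d$ and
$4L\le|k|\le2N^2$.
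\end{lem}
\begin{proof}
We may assume that the left-hand side is at most $1$. Then $z:=j'^2-j^2$ satisfies
$|z|\le N^4=W_0$. Some index $i\le2d$ is stable for both $j$ and $j'$. By Lemma \ref{lem:approx} and
\eqref{eq:mel}, with $W=W_i$,
\[
|\omega\cdot k+\lambda_{j'}-\lambda_j|\ge W_i^{-c_2}-\frac{2\mathsf C}{W_{i+1}}
=\frac{W_i-2\mathsf C}{W_{i+1}}\ge\eta\ .\qedhere
\]
\end{proof}

Chains of resonances which are not short can have any length, so their divisors could add up to a
large number. The next lemma will exclude this.

\begin{lem}\label{lem:thin}
Let $\Sigma:=\{\lambda_j+\omega\cdot k:\ j\in\Z^d,\ |k|\le2N^2\}$. Every interval contained in the
$\kappa$-neighbourhood of $\Sigma$ has length less than $\eta$.
\end{lem}
\begin{proof}
Each $j$ has a stable index $i\in[2d+1,3d+1]$. By Lemma \ref{lem:approx}, the neighbourhood is covered
by the sets
\[
\Z+E(\omega)+\omega\cdot k+[-\mathsf C/W_{i+1},\mathsf C/W_{i+1}]\ ,
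\]
where $i$ is in this range, $E$ has height at most $W_i$, and $|k|\le2N^2$. Their union is
$1$-periodic, and its measure in one period is at most
\[
\sum_{i=2d+1}^{3d+1}2\mathsf C\,W_i^{c_1+\nu-c_2-1}<\eta\ .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:global}
For all large $n$ there is a global frame at step $n$.
\end{prop}
\begin{proof}
Consider any chain of resonances $(j_{i-1},j_i,k_i)$. Put
\[
k^{(i)}:=k_1+\dots+k_i\ ,\qquad t_i:=\lambda_{j_i}+\omega\cdot k^{(i)}\ ,
\]
so that $k^{(0)}=0$ and $|t_i-t_{i-1}|<\kappa$. We claim that, for all $i$,
\begin{equation}\label{eq:claim}
|k^{(i)}|<N\ ,\qquad|t_i-t_0|<\eta\ .
\end{equation}
Suppose that this holds for all smaller indices. Then $|k^{(i)}|\le N+N^2\le2N^2$, so
$t_0,\dots,t_i\in\Sigma$. The interval between $t_0$ and $t_i$ thus lies in the $\kappa$-neighbourhood
of $\Sigma$, and Lemma \ref{lem:thin} gives
\[
|\omega\cdot k^{(i)}+\lambda_{j_i}-\lambda_{j_0}|=|t_i-t_0|<\eta\ .
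\]
Now Lemma \ref{lem:nonres}, with $L=\lfloor N/4\rfloor$, gives $|k^{(i)}|<N$. This proves
\eqref{eq:claim}.

In particular, the total $k$ of a closed chain satisfies $|k|<N$ and
$|\omega\cdot k|<\eta\le N^{-\tau}$. By \eqref{eq:dio} it vanishes. Remark \ref{rem:tree} gives a
frame, and $|r|<N$ by \eqref{eq:claim}.
\end{proof}

\begin{prop}\label{prop:stop}
For all large $n$, the rule \eqref{eq:rule} selects $r=0$ at step $n+1$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:global}, the frame $r$ used at step $n$ is global. Then $R$ has scale
$N$, as do $e^X$ and $Q$. By \eqref{eq:alls}, $\|U_+\|_s\le\mathsf C_sN^s$ for all $s$. The operator
$Q_+$ is unitary and independent of $\theta$. Hence the $\theta$-derivatives of order $s$ of
$\psi_j^+=U_+Q_+e_j$ are bounded in $L^2$ by $\mathsf C_sN^s$.

Consequently, the part of $\psi_j^+$ with $|k|>N^2/8$ has norm $O(N^{-\infty})=O(N_+^{-\infty})$.
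Together with \eqref{eq:loc} at step $n+1$, this shows that $\lfloor N^2/8\rfloor$ is admissible at
step $n+1$.

Let $(j,j',k)$ be a resonance of step $n+1$. Lemma \ref{lem:nonres}, applied at that step, gives
$|k|<N^2/2$. By \eqref{eq:B+}, the numbers $\lambda_j^+$ are the eigenvalues of
$\Lambda+\omega\cdot r(D)+Z'|_{\theta=0}$, and $\|Z'\|_0\le2\varepsilon\le\kappa/4$. Weyl's
inequality on the blocks of $\cP(N)$ gives $l,l'\in\Z^d$ with
\[
|\lambda_j^+-\lambda_l-\omega\cdot r(l)|\le\kappa/4\ ,\qquad
|\lambda_{j'}^+-\lambda_{l'}-\omega\cdot r(l')|\le\kappa/4\ .
\]
Put $k':=k+r(l')-r(l)$. Then
\[
|k'|\le N^2/2+2N\le N^2\ ,\qquad
|\omega\cdot k'+\lambda_{l'}-\lambda_l|<\kappa_++\kappa/2\le\kappa\ .
\]
So $(l,l',k')$ is a resonance of step $n$. Since $r$ is global, $k'=r(l')-r(l)$, which means that
$k=0$. Thus $0$ is a global frame at step $n+1$.
\end{proof}

\subsection{Conclusion of the reduction}
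\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Proposition \ref{prop:stop}, for all large $n$ we have
\[
\Phi-1=Q(e^X-1)Q^*\ ,\qquad B_+-B=Q\,Z'|_{\theta=0}\,Q^*\ .
\]
Lemma \ref{lem:fix}, \eqref{eq:eps} and \eqref{eq:alls} give, for every $s$,
\[
\|\Phi-1\|_s+\|B_+-B\|_s\le C_sN^{s+\tau_*+2b}\|P\|_0=O(N^{-\infty})\ .
\]
Since $\|U_+-U\|_s\le C_s\|U\|_s\|\Phi-1\|_s$, the sequences $U_n$ and $B_n$ converge in every norm
$\|\cdot\|_s$. The first limit is unitary. The second is self-adjoint and independent of $\theta$.
Passing to the limit in \eqref{eq:AR}, on $C^\infty(\T^b)$, gives \eqref{eq:red}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The operator $B$ in \eqref{eq:red} is bounded on every Sobolev space. Let $\mathcal H:=-\Delta+B$. By
elliptic regularity, $(\mathcal H+\|B\|_0+1)^l$ is an isomorphism from $H^{2l}$ to $L^2$ for every
$l\in\N$. Hence $e^{-\im t\mathcal H}$ is bounded uniformly in $t$ on $H^{2l}$, and on every $H^s$,
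$s\ge0$, by interpolation. The Sobolev bounds follow from
\[
u(t)=U(\omega t)\,e^{-\im t\mathcal H}\,U(0)^*u(0)\ .
\]
Moreover $\mathcal H$ has an orthonormal basis of smooth eigenfunctions $\phi_l$, whose span is dense
in every $H^s$. So $u$ is a uniform limit in $H^s$ of quasi-periodic functions. Finally, the
functions $e^{\im k\cdot\theta}U(\theta)\phi_l$ form an orthonormal basis of eigenfunctions of $K$.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}
In this section $M$ is a large parameter, and $O(M^{-\infty})$ denotes a function all of whose
derivatives decay faster than any power of $M$. In the fast time $\vartheta=Mt$ we consider
\begin{equation}\label{eq:fast}
\im M\partial_\vartheta u=-\partial_x^2u+w(\vartheta,x)u\ ,\qquad x\in\T\ .
\end{equation}

\begin{prop}\label{prop:control}
For $M$ large there is a real $w\in C_c^\infty((0,\pi)\times\T)$, depending smoothly on $M$, with
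\begin{equation}\label{eq:cost}
\|w\|_{C^s}\le C_sM^2(\log M)^{C_s}\qquad\forall s\in\N\ ,
\end{equation}
such that the solution of \eqref{eq:fast} with $u(0,x)=1$ satisfies $u(\pi,x)=e^{\im(x+\alpha_0)}$ for
some $\alpha_0\in\R$.
\end{prop}

\begin{proof}
We use the Madelung form of the equation. If $\rho>0$ and $S$ is real, then $\sqrt\rho\,e^{\im S}$
solves \eqref{eq:fast} with a real potential $w$ if and only if
\begin{equation}\label{eq:mad}
M\rho_\vartheta+2(\rho S_x)_x=0\ ,\qquad
w=-MS_\vartheta-S_x^2+(\sqrt\rho)_{xx}/\sqrt\rho\ .
\end{equation}
Divide $[0,\pi]$ into four consecutive closed intervals $I_1,\dots,I_4$ of length $\pi/4$.

\smallskip\noindent\textbf{Step I) Concentrating and releasing the density.}
For $\lambda\ge0$ let $\rho_\lambda:=e^{\lambda\cos x-G(\lambda)}$, where $G$ is chosen so that
$\rho_\lambda$ has mean $1$. Each derivative of $G$ of positive order is bounded, being a cumulant
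of $\cos x$ for the density $\rho_\lambda$. Define
\[
v_\lambda(x):=-\frac1{\rho_\lambda(x)}\int_{-\pi}^x\partial_\lambda\rho_\lambda(y)\,dy
=-\int_{-\pi}^x\bigl(\cos y-G'(\lambda)\bigr)e^{\lambda(\cos y-\cos x)}\,dy\ .
\]
Since $\partial_\lambda\rho_\lambda$ is even and has mean zero, $v_\lambda$ is periodic and odd. For
$-\pi\le y\le x\le0$ the exponent is not positive. Hence each derivative of $v_\lambda(x)$ in
$(\lambda,x)$ is bounded by a constant times a power of $1+\lambda$.

Fix $g\in C_c^\infty(0,3\pi/4)$ with $0\le g\le1$ and $g=1$ on $I_2$. Put
\[
\lambda(\vartheta):=(\log M)^2g(\vartheta)\ ,\qquad\rho:=\rho_{\lambda(\vartheta)}\ ,\qquad
S:=\frac M2\lambda'(\vartheta)\int_0^xv_{\lambda(\vartheta)}(y)\,dy\ .
\]
These functions are periodic in $x$ and satisfy the first equation in \eqref{eq:mad}. So
$u_0:=\sqrt\rho\,e^{\im S}$ solves \eqref{eq:fast} with a real potential $w_0$ which obeys
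\eqref{eq:cost}. Outside the support of $g$ we have $u_0=1$ and $w_0=0$. On $I_2$ we have
$u_0=O(M^{-\infty})$ at distance at least $1/2$ from $2\pi\Z$, because
$e^{G(\lambda)}\ge e^\lambda/(C\sqrt\lambda)$ for $\lambda\ge1$.

\smallskip\noindent\textbf{Step II) Accelerating the concentrated state.}
Fix a smooth real $p(\vartheta)$ equal to $0$ on $I_1$ and to $1$ on $I_3\cup I_4$. Put
\[
q(\vartheta):=\frac2M\int_0^\vartheta p\ ,\qquad\alpha(\vartheta):=-\frac1M\int_0^\vartheta p^2\ ,\qquad
u_1:=e^{\im(px+\alpha)}u_0(\vartheta,x-q)\ .
\]
A direct computation shows that $u_1$ solves \eqref{eq:fast} for $x\in\R$, with potential
$w_0(\vartheta,x-q)-Mp'x$. Take a smooth real periodic $\phi$ with $\phi(x)=x$ on $[-2,2]$, and let
\[
w_1:=w_0(\vartheta,x-q)-Mp'(\vartheta)\phi(x)\ .
\]
Let $u$ be the solution of \eqref{eq:fast} on $\T$ with potential $w_1$ and $u(0)=1$.

On $I_1$ and on $I_3\cup I_4$, the function $u_1$ is periodic and solves this equation exactly. On
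$I_2$ we use the periodic extension of $\zeta u_1$, with $\zeta$ as in Section \ref{sec:magnus}. It
solves the equation up to the error $[\partial_x^2,\zeta]u_1$, which is $O(M^{-\infty})$ since
$q=O(1/M)$. At both endpoints of $I_2$ it differs from $u_1$ by $O(M^{-\infty})$.

The propagator has norm at most $C_sM^{2s}$ on $H^s$. This follows by induction on $s$ from the
conservation of the $L^2$ norm and from the inequality
$|\partial_\vartheta\|\partial_x^sv\|_{L^2}|\le C_sM^{-1}\|w_1\|_{C^s}\|v\|_{H^{s-1}}$, valid for all
solutions $v$. Duhamel's formula therefore gives $u=u_1+O(M^{-\infty})$ on $I_3\cup I_4$. On $I_4$
we have $w_1=0$ and $u_1=e^{\im(x+\alpha)}$.

\smallskip\noindent\textbf{Step III) Exact correction.}
On $I_4$ we can now write $u=\sqrt{\rho_*}\,e^{\im S_*}$, where $\rho_*-1$ and $S_*-x-\alpha$ are
periodic and $O(M^{-\infty})$. By conservation of mass, $\rho_*$ has mean $1$. Fix a smooth
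$g_1(\vartheta)$ equal to $1$ near $3\pi/4$ and to $0$ near $\pi$. Define
$\tilde\rho:=1+g_1(\rho_*-1)$, and define $\tilde S$ by
\[
\tilde S_x=\frac1{\tilde\rho}\Bigl(J(\vartheta)-\frac M2\int_0^x\tilde\rho_\vartheta\,dy\Bigr)\ ,\qquad
\tilde S(\vartheta,0)=\alpha+g_1\bigl(S_*(\vartheta,0)-\alpha\bigr)\ ,
\]
where $J(\vartheta)$ is the unique number for which $\tilde S_x$ has mean $1$.

Then $\tilde S-x-\alpha$ is periodic and $O(M^{-\infty})$, and the first equation in \eqref{eq:mad}
holds. The second defines a potential $\tilde w$, which is $O(M^{-\infty})$ because $M\alpha'=-1$ on
$I_4$. The pair $(\tilde\rho,\tilde S)$ equals $(\rho_*,S_*)$ near $3\pi/4$ and $(1,x+\alpha)$ near
$\pi$. So $\tilde w$ vanishes near both endpoints of $I_4$. We take $w:=w_1+\tilde w$ and
$\alpha_0:=\alpha(\pi)$. Every object in the construction depends smoothly on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
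For $M:=\omega_1$ large, define
\[
V(\theta,x;\omega):=\begin{cases}
w\bigl(\theta_1,\ x_1-\theta_2+\omega_2\theta_1/\omega_1\bigr)&0\le\theta_1\le\pi\ ,\\
w(2\pi-\theta_1,\,-x_1)&\pi\le\theta_1\le2\pi\ ,
\end{cases}
\]
and extend the family to all $\omega$ by a cutoff in $\omega_1$. Since $w$ has compact support in
$(0,\pi)\times\T$, assumption (\textbf V) holds. The bound on $V$ in the cone follows from
\eqref{eq:cost}.

Let $\cU(t;\theta)$ be the propagator of $-\Delta+V(\theta+\omega t,x)$, and let $t_0:=2\pi/M$. Take
$\theta_1=0$. During the first half of $[0,t_0]$ the potential is $w(Mt,x_1-\theta_2)$, which sends
$1$ to $e^{\im(x_1-\theta_2+\alpha_0)}$. During the second half, the function
$\bar u(2\pi-Mt,-x_1)$ is a solution, with $u$ as in Proposition \ref{prop:control}. It joins
$e^{\im(x_1-\alpha_0)}$ to $1$. Hence $\cU(t_0;\theta)1=e^{\im(2\alpha_0-\theta_2)}$. Iterating, we
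find real constants $\alpha_l$ such that
\begin{equation}\label{eq:wind}
\cU(lt_0;\theta)1=e^{\im(\alpha_l-l\theta_2)}\qquad(\theta_1=0,\ l\ge1)\ .
\end{equation}

Define a unit vector $f\in L^2(\T^b)$ by $f(\theta+\omega t):=\cU(t;\theta)1$, for $\theta_1=0$ and
$0\le t<t_0$. Recall that $(e^{-\im tK}f)(\theta+\omega t)=\cU(t;\theta)f(\theta)$ for all $t$. By
\eqref{eq:wind},
\[
\langle e^{-\im lt_0K}f,f\rangle=\int_\T e^{\im(\alpha_l-l\theta_2)}\,d\theta_2=0\qquad(l\ge1)\ .
\]
So the image in $\R/M\Z$ of the spectral measure of $f$ is the Haar measure. The spectral measure
is therefore absolutely continuous.

Finally, suppose that \eqref{eq:AR} holds with $B_n$ independent of $\theta$. By Duhamel's formula,
$\cU(t;\theta)$ is Lipschitz in $\theta_2$, in operator norm, with constant
$2\|U_n\|_1+|t|\,\|P_n\|_1$. By \eqref{eq:wind}, this constant is at least $l$ at $t=lt_0$. Letting
$l\to\infty$ gives $\|P_n\|_1\ge1/t_0$. This excludes both conclusions of Theorem \ref{thm:main}.
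\end{proof}

\appendix
\section{Technical results}\label{app}
\subsection{Proof of Lemma \ref{lem:chain} (Chains)}
We write $x\preceq y$ if $x\le T^Cy$ with $C=C(\nu,d)$. Since $T\ge2$, this absorbs multiplicative
constants. Put $h_i:=j_i-j_{i-1}$ and $m_i:=(k_i,h_i)$. The quantity $\mathsf d_m(\xi)$ in
\eqref{eq:dm} is linear in $m\in\R^b$, and the hypothesis says that
\begin{equation}\label{eq:hyp}
\bigl|\mathsf d_{m_i}\bigl((j_{i-1}+j_i)/2\bigr)\bigr|\le\varrho\ .
\end{equation}
We use the following consequence of Cramer's rule. Let $F$ be spanned by integer vectors of norm
at most $T$, and let a linear form $f$ be bounded by $A$ on these vectors. Then
\begin{equation}\label{eq:cramer}
|f(v)|\preceq A|v|\qquad\forall v\in F\ .
\end{equation}
Indeed, extract a basis from these vectors. Its matrix has a maximal minor which is a nonzero
integer, so the coordinates of $v$ in this basis are $\preceq|v|$.

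\smallskip\noindent(i) We argue by induction on the dimension of
$F:=\mathrm{span}_\R\{m_1,\dots,m_n\}$, which is at most $b$. The case $F=\{0\}$ is trivial.
Otherwise, let $l$ be the first index for which $m_1,\dots,m_l$ span $F$. The inductive hypothesis
applies to every initial piece of length less than $l$. Hence $|j_i-j_0|\preceq\varrho$ for
$i\le l$, and \eqref{eq:hyp} gives $|\mathsf d_{m_i}(j_0)|\preceq\varrho$ for these $i$. By
\eqref{eq:cramer},
\[
|\mathsf d_m(j_0)|\preceq\varrho|m|\qquad\forall m\in F\ .
\]
The reversed chain gives the same bound for $\mathsf d_m(j_n)$. Subtracting, with $m=m_i$, we get
$|(j_n-j_0)\cdot h_i|\preceq\varrho$ for all $i\le n$. The vector $v:=j_n-j_0$ lies in the span of
the $h_i$. So \eqref{eq:cramer} gives $v\cdot v\preceq\varrho|v|$, and thus $|v|\preceq\varrho$.

\smallskip\noindent(ii) By (i) and \eqref{eq:hyp}, $|\mathsf d_{m_i}(j_0)|\preceq\varrho$ for all $i$.
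Choose a set of indices $I$ such that $(h_l)_{l\in I}$ is a basis of the span of all the $h_i$.
The projection $(k,h)\mapsto h$ is injective on $F':=\mathrm{span}_\R\{m_l:l\in I\}$. The sum
$m_1+\dots+m_n$ is a nonzero vector whose projection is zero, so some $m_i$ does not belong to
$F'$.

By Cramer's rule there are integers $z\ne0$ and $z_l$, all of modulus $\preceq1$, with
$zh_i=\sum_{l\in I}z_lh_l$. Then
\[
zm_i-\sum_{l\in I}z_lm_l=(k,0)\ ,\qquad k\in\Z^\nu\setminus\{0\}\ ,\qquad|k|\preceq1\ ,
\]
and $|\omega\cdot k|=|\mathsf d_{(k,0)}(j_0)|\preceq\varrho$.\qed

\end{document}
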